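\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cR}{\mathcal{R}}

\title{Dynamic geometric set cover and hitting set:\\ lines are as hard as arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fully dynamic set cover and hitting set admit sublinear update time for intervals, squares, halfplanes and a few other special ranges. We determine what is possible for general ranges. First, for an \emph{arbitrary} set system given by a containment test, we maintain an $O(\log n)$-approximate solution in $\tO(n)$ amortized time per insertion or deletion of a point or a range. Second, we show that this is optimal up to $n^{o(1)}$ factors already for points and lines in the plane. Unless satisfiability of polynomial-size CNF formulas of unbounded width can be decided in $(2-\Omega(1))^\nu$ time, where $\nu$ is the number of variables, maintaining an $n^{o(1)}$-approximate solution takes $n^{1-o(1)}$ time per update. The same holds for triangles in $\mathbb{R}^2$ and halfspaces in $\mathbb{R}^5$. Third, for every semialgebraic family of ranges and every $\delta>0$, we maintain an $O(n^\delta)$-approximate solution in truly sublinear time. Thus, under the stated assumption, general geometric ranges admit truly sublinear update time exactly when the approximation factor is allowed to be polynomial.
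\end{abstract}

\section{Introduction}
Let $S$ be a set of points and $\cR$ a collection of ranges. A \emph{set cover} is a subcollection of $\cR$ whose union contains $S$, and a \emph{hitting set} is a subset of $S$ that meets every range. In the \emph{fully dynamic} setting, points and ranges are inserted and deleted, and a solution of nearly minimum size has to be available after each change.

Agarwal, Chang, Suri, Xiao and Xue~\cite{ACSXX} began the study of this setting. They obtained sublinear update time for intervals, quadrants and unit squares, and they expected their methods to carry over to other ranges. Later work confirmed this for several families. In each case the argument relies on a special property, such as orthogonality or small union complexity. To our knowledge, nothing better than recomputation was known for triangles, for lines, or for halfspaces in higher dimensions.

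It is natural to expect sublinear update time for all such ranges, since they all support sublinear range searching. In this paper we show that this expectation fails under a satisfiability assumption, and that the right bound is linear. The matching algorithm uses no geometry.

\subsection{Related work}
Chan and He~\cite{CH} gave an $O(1)$-approximate data structure for arbitrary squares, and one that estimates the optimum for halfspaces in $\mathbb{R}^3$ in $O(n^{12/13+\delta})$ update time. Chan, He, Suri and Xue~\cite{CHSX} obtained update times $O(\log^3 n/\eps)$ for intervals, $2^{O(\sqrt{\log n})}$ for unit squares, $O(n^{1/2+\delta})$ for squares and $O(n^{17/23+\delta})$ for halfplanes. Khan et al.~\cite{KLRSW} studied axis-parallel boxes. For lines, even the static feasibility test is a form of Hopcroft's problem, for which the best bound we know is $O(n^{4/3})$~\cite{CZ}.

Dallant and Iacono~\cite{DI} proved lower bounds under the online matrix-vector conjecture: $n^{1/3-o(1)}$ for $O(1)$-approximate square set cover and $n^{1/2-o(1)}$ for the weighted version. Jin and Xu~\cite{JX} gave lower bounds for other dynamic geometric problems, with exponents that approach $1$ as the dimension grows.

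For abstract set systems, the usual model fixes the sets and updates the elements. An $O(\log n)$-approximation can then be maintained in $\tO(f)$ time, where $f$ is the maximum frequency of an element~\cite{GKKP}. Simulating the update of a set by reinserting its elements costs $\tO(nf)$, which can be quadratic. In the same model, Abboud et al.~\cite{AAGPS} showed from the Strong Exponential Time Hypothesis (SETH) that update time $f^{1-\eps}$ forces a polynomial approximation factor. Theirs is the lower bound closest in form to ours, but its sets are not geometric.

\subsection{Our results}
We use the model of~\cite{ACSXX}. The solution is a multiset that may be stored implicitly. A \emph{size query} returns its cardinality, a \emph{membership query} returns the multiplicity of a given element, and a \emph{reporting query} lists it. Table~\ref{tab} summarizes our bounds. Each holds for both set cover and hitting set.

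\begin{table}[h]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Ranges} & \textbf{Approx.\ factor} & \textbf{Update time} & \textbf{Reference}\\ \hline
Arbitrary sets & $O(\log n)$ & $\tO(n)$ & Theorem~\ref{thm-general}\\ \hline
Semialgebraic & $O(n^\delta)$ & $O(n^{1-\eps})$, $\eps=\eps(\delta)>0$ & Theorem~\ref{thm-semi}\\ \hline
Lines or triangles in $\mathbb{R}^2$, & $n^{o(1)}$ & at least $n^{1-o(1)}$ & Corollary~\ref{cor-lower}\\
halfspaces in $\mathbb{R}^5$ & & (conditional) & \\ \hline
\end{tabular}
\caption{Amortized update times, where $n=|S|+|\cR|$ and $\delta>0$ is any constant.}
\label{tab}
\end{table}

The first and third rows give the bound $n^{1\pm o(1)}$ for lines, for every approximation factor between a large multiple of $\log n$ and $n^{o(1)}$. The second row shows that the restriction to factors $n^{o(1)}$ is necessary.

The lower bound holds even if the points never change, a cover always exists, the updates are known in advance, and any polynomial construction time is allowed. It has two limitations. It is conditional, on the assumption stated in Section~\ref{sec-prelim}. It also needs access to the solution, through either membership or reporting queries, so it says nothing about data structures that only estimate the optimum.

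\paragraph{Organization.}
Section~\ref{sec-prelim} fixes conventions and Section~\ref{sec-overview} outlines our two techniques. Section~\ref{sec-peel} proves the upper bounds and Section~\ref{sec-lower} the lower bound. The proofs of the technical lemmas are in Appendix~\ref{appx}.

\section{Preliminaries}\label{sec-prelim}
\paragraph{Conventions.}
We write $\opt$ for the size of a smallest cover, and $\tO(\cdot)$ hides factors polylogarithmic in $n$. Testing whether a point lies in a range takes constant time. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$. Exchanging the roles of points and ranges turns hitting set into set cover, so we describe the upper bounds for set cover only.

\paragraph{Semialgebraic ranges.}
A family of ranges is \emph{semialgebraic} if points and ranges are each described by $O(1)$ real numbers, and containment is a fixed Boolean combination of polynomial inequalities in these numbers. The definition is symmetric in points and ranges. Introduce one coordinate per monomial. Then, for some constant $d\ge2$, the points become points of $\mathbb{R}^d$ and the ranges become Boolean combinations of $O(1)$ halfspaces. The same holds with the roles exchanged. We use two results of Matou\v{s}ek~\cite{Mat}, in the real RAM.
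\begin{itemize}
\item[(M1)] For $1\le r\le\sqrt n$, any $n$ points in $\mathbb{R}^d$ can be split into $O(r)$ classes of at most $2\lceil n/r\rceil$ points each, with each class enclosed in a relatively open simplex, so that every hyperplane crosses $O(r^{1-1/d})$ of the simplices. To cross a simplex means to meet it without containing it. The construction takes $O(n^{1+\sigma})$ time for any $\sigma>0$.
\item[(M2)] A set of $n$ points in $\mathbb{R}^d$ can be stored with $\tO(n)$ construction time and $\tO(1)$ amortized update time so that the points in a query simplex are obtained as $\tO(n^{1-1/d})$ disjoint canonical subsets. Hence up to $\theta$ of them can be listed in $\tO(n^{1-1/d}+\theta)$ time.
\end{itemize}

\paragraph{The hardness assumption.}
By \emph{CNF-SETH} we mean the following statement. For every $\gamma>0$ there is a constant $c$ such that no bounded-error randomized algorithm decides in $O(2^{(1-\gamma)\nu})$ time whether a CNF formula with $\nu$ variables and $\nu^c$ clauses is satisfiable. \emph{The width of the clauses is not bounded.}

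This distinction matters. SETH for formulas of bounded width was refuted in 2026 (see~\cite{SH}), as were the 3SUM, APSP and hyperclique hypotheses~\cite{AVW,Fis}. We use none of these. As far as we know, the new algorithms do not refute CNF-SETH. Our reduction starts from the following more general problem.

\begin{definition}
A \textbf{pattern instance} has $k$ variables with values in $\{0,\dots,2^b-1\}$ and a list of $m$ \textbf{patterns}, each of which prescribes values for at most $w$ variables. A \textbf{solution} is an assignment that agrees with no pattern. For $0<\eta\le1/2$, the instance is \textbf{$\eta$-local} if $1\le w\le\eta k$, $b\ge(\log_2k)/\eta$ and $m\le2^{\eta kb}$.
\end{definition}

\begin{lemma}\label{lem-cnf}
Suppose that for some $\eta,\gamma>0$ a bounded-error algorithm decides in $O(2^{(1-\gamma)kb})$ time whether an $\eta$-local instance has a solution. Then CNF-SETH is false. Moreover, for all fixed $h\ge2$ and $k\ge2h/\eta$, a $k$-clique in an $h$-uniform hypergraph with $V$ vertices can be detected in $O(V^{(1-\gamma)k})$ time.
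\end{lemma}

In the second conclusion $\gamma$ does not depend on $h$. We know of no algorithm with such a saving, so this gives a second basis for the lower bound.

\section{An overview of the two techniques}\label{sec-overview}
Our upper bounds use \emph{peeling}. Suppose $\opt\approx t$. Points that lie in many ranges can be covered by a random sample of ranges. Among the remaining points, few ranges are large, and we repeat the argument with these ranges alone. After $O(\log n)$ levels, each surviving point and range has $\tO(n/t)$ incidences, so a cover is found in $\tO(n)$ time. Sampling ranges and sampling points are standard tools for set cover in the streaming and query models~\cite{DIMV,HIMV,IMRVY}. What makes the hierarchy dynamic is that a level with $O(n\theta)$ incidences stays valid for about $\theta$ updates.

Our lower bound uses \emph{fingerprinted lines}. We fix a part $A$ of the assignment and view the completions of $A$ as points. Deleting a few horizontal lines exposes these points. A small family of lines, which depends on $A$, covers exactly the exposed points that are not solutions. Every other line contains very few exposed points. Hence any good cover yields a short list of candidates that includes all solutions. The fingerprint test follows the Merlin--Arthur protocols behind distributed PCPs~\cite{AW,ARW}, and Chinese remaindering was used for geometric lower bounds by Chen~\cite{Chen}. The main difficulty is to carry out the construction in the plane, with a saving that does not shrink as the patterns get wider.

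\section{First technique: Peeling}\label{sec-peel}
\subsection{Arbitrary set systems}
Both upper bounds follow from one theorem.

\begin{theorem}\label{thm-peel}
Let $p\le n$, and let $\theta$ be a power of two with $\sqrt n\le\theta\le2n$. Consider a dynamic instance that always has at most $p$ points and at most $n$ ranges. Suppose an oracle, given a point, lists in $\tO(\theta)$ time $2\theta$ ranges that contain it, or all of them if there are fewer. Then there is a data structure with $\tO(p\theta+n)$ construction time and $\tO(p+\theta)$ amortized update time that, after each update, decides whether a cover exists. If one does, it explicitly outputs a collection that w.h.p.\ is a cover of size $O((1+n/\theta)\log n)\cdot\opt$.
\end{theorem}

Let $t_{\max}$ be the least power of two, at least $1$, with $(1+n/\theta)t_{\max}\ge p$. We keep one hierarchy for each \emph{guess} $t\in\{1,2,4,\dots,t_{\max}\}$. Fix $t$, let $\Lambda\ge2$ be a power of two with $\Lambda=\Theta(\log n)$, and put
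\[
h=\log_2\theta,\qquad \theta_i=\theta/2^i,\qquad \pi_i=\max\{1,\theta_i/\Lambda\},\qquad i_0=\min\{\log_2t,h\},\qquad \Delta=\Lambda p/t .
\]
Then $\theta_{i_0}=\max\{\theta/t,1\}$ and $\Delta\ge1$.

\paragraph{The construction.}
The hierarchy consists of sets $S=S_0\supseteq\dots\supseteq S_{h+1}$ and $\cR=\cR_0\supseteq\dots\supseteq\cR_{h+1}$. For $i\le i_0$ the set $\cR_i$ is $\cR$ itself and is not copied. Level $i\in\{0,\dots,h\}$ stores the bipartite graph $G_i$ of all incidences between $S_{i+1}$ and $\cR_i$. All sets and adjacency lists are balanced search trees with subtree counts.

To \emph{build level $i$}, we find for each $a\in S_i$ the ranges of $\cR_i$ that contain $a$. For $i=0$ we call the oracle, and for $i>0$ we scan the neighbors of $a$ in $G_{i-1}$. If there are fewer than $2\theta_i$ such ranges, then $a$ enters $S_{i+1}$ and its incidences enter $G_i$. Otherwise $a$ is \emph{settled} at level $i$. A point settled at level $0$ keeps the list returned by the oracle. Finally, if $i\ge i_0$, we let $\cR_{i+1}$ consist of the ranges of degree at least $\Delta$ in $G_i$. Initially we build levels $0,\dots,h$ in this order.

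\paragraph{Update and reconstruction.}
A deleted point or range is removed from all sets, graphs and lists. An inserted range joins every $\cR_i$, and its incidences with $S_{i+1}$ are added to $G_i$. An inserted point passes through levels $0,1,\dots$ by the rule above, until it is settled or reaches $S_{h+1}$. After the $u$-th update we rebuild, in increasing order, each level $i$ for which $\pi_i$ divides $u$.

\begin{lemma}\label{lem-inv}
After each update, the following hold for $0\le i\le h$.
\begin{enumerate}
\item[(a)] A point settled at level $i$ lies in more than $\theta_i$ ranges of $\cR_i$. If $i=0$, its list is nonempty.
\item[(b)] Each point of $S_{i+1}$ has degree less than $3\theta_i$ in $G_i$.
\item[(c)] If $i\ge i_0$, each range of $\cR_i\setminus\cR_{i+1}$ has degree less than $\Delta+\theta_i$ in $G_i$, and $|\cR_{i+1}|\le3t\theta_i/\Lambda$.
\end{enumerate}
\end{lemma}

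\paragraph{Maintaining a solution.}
No cover exists if and only if some point of $S_1$ is isolated in $G_0$. Suppose a cover exists. The lists at level $0$ and the graph $G_0$ provide one range for each point, which gives a \emph{trivial cover} of size at most $p$. We also run the following steps for each guess $t$, with a large constant $c$.
\begin{enumerate}
\item For each level $i$, choose $\lceil c|\cR_i|\ln n/\theta_i\rceil$ independent uniformly random ranges of $\cR_i$.
\item Choose all ranges of $\cR_{h+1}$. Using $G_h$, compute the set $Q$ of points of $S_{h+1}$ that they do not cover.
\item Perform $\lfloor\log_2p\rfloor+1$ rounds, stopping if $Q$ becomes empty. In each round, draw $\lceil ct\ln n\rceil$ independent uniformly random points of $Q$. Choose $t$ ranges greedily, each covering as many yet uncovered sample points as possible (counted with multiplicity), and stop early if the sample is covered. Remove from $Q$ all points in these ranges.
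\end{enumerate}
The guess \emph{succeeds} if $Q$ ends up empty. We output the smallest among the trivial cover and the collections chosen by successful guesses.

\paragraph{Correctness.}
By Lemma~\ref{lem-inv}(a), Step~1 misses a given settled point with probability at most $n^{-c}$. Every other point belongs to $S_{h+1}$. Hence w.h.p.\ every successful guess yields a cover.

\begin{lemma}\label{lem-halve}
If $\opt\le t$, then the guess $t$ succeeds w.h.p.
\end{lemma}

We now count the ranges chosen for the guess $t$. Since $\theta_{i_0}\ge\theta/t$, the levels $i\le i_0$ contribute $O((tn/\theta+1)\log n)$ ranges in total. For $i>i_0$, Lemma~\ref{lem-inv}(c) gives $|\cR_i|/\theta_i\le6t/\Lambda$, so each such level contributes $O(t)$. Step~2 chooses $O(t)$ ranges and Step~3 chooses $O(t\log n)$. The total is $O((1+n/\theta)\,t\log n)$.

If $1\le\opt\le t_{\max}$, some guess lies in $[\opt,2\opt)$ and gives the claimed bound. If $\opt>t_{\max}$, the trivial cover has size at most $p\le(1+n/\theta)\opt$. If $\opt=0$, the trivial cover is empty.

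\paragraph{Time analysis.}
By Lemma~\ref{lem-inv}(b), building level $i$ takes $\tO(p\theta_i)$ time. This happens once every $\pi_i\ge\theta_i/\Lambda$ updates, so the amortized cost is $\tO(p)$. Apart from rebuilding, a range update costs $\tO(p)$ and a point update costs $\tO(\theta)$.

Steps~1 and~2 take $\tO(p+(1+n/\theta)t_{\max})=\tO(p+\theta)$ time. Consider a round of Step~3. Since $\cR_{i_0}=\cR$, the graph $G_{i_0}$ lists all ranges that contain a sample point, and there are fewer than $3\theta_{i_0}$ of them. So the greedy algorithm, run with a priority queue, takes $\tO(t\theta_{i_0})$ time. A chosen range $R$ meets $Q$ and hence is not in $\cR_{h+1}$. It therefore belongs to $\cR_i\setminus\cR_{i+1}$ for some $i\ge i_0$. Its neighbors in $G_i$ include $R\cap Q$, and there are fewer than $\Delta+\theta_{i_0}$ of them. The round thus costs $\tO(t(\theta_{i_0}+\Delta))=\tO(p+\theta)$. There are $O(\log n)$ guesses, levels and rounds, which proves Theorem~\ref{thm-peel}.

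\subsubsection*{Putting everything together}
For an arbitrary set system we take $p,\theta=\Theta(n)$ and implement the oracle by scanning all ranges. We start afresh whenever the size of the instance changes by a factor of two, and we store each output in a search tree. The hierarchy is deterministic and each output uses fresh random bits, so the updates may depend on earlier outputs.

\begin{theorem}\label{thm-general}
For arbitrary set systems, an $O(\log n)$-approximate set cover or hitting set can be maintained w.h.p.\ with $\tO(n)$ amortized update time and $\tO(n^2)$ construction time and space. Size queries take constant time, membership queries take time logarithmic in the size of the solution, and reporting takes time linear in it.
\end{theorem}

\subsection{Sublinear update time for semialgebraic ranges}
We now trade approximation for time. Chan et al.~\cite{CHSX} used simplicial partitions to split halfplane instances; we split in the same way and apply Theorem~\ref{thm-peel} to each part. Fix $\delta>0$. We work in phases, and $n$ is the size of the instance at the start of a phase. Put $\lambda=\min\{\delta/3,1/(2d)\}$ and $r=\lceil n^\lambda\rceil$. A phase lasts $\lceil n/\sqrt r\rceil$ updates.

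\paragraph{The data structure.}
We apply (M1) to the current points, padded to $n$ with dummy points that are then discarded. A range \emph{crosses} a class if one of its hyperplanes crosses the simplex of the class. Otherwise the range contains the simplex or is disjoint from it. Points inserted during the phase go to $O(\sqrt r)$ additional classes of capacity $2\lceil n/r\rceil$, which every range is deemed to cross. Each range then crosses $O(r^{1-1/d})$ classes.

Each original class keeps a list of the non-crossing ranges that contain its simplex. Every class also keeps the structure of Theorem~\ref{thm-peel} on its points and its crossing ranges, with $p,\theta=\Theta(n/r)$. The oracle is the structure (M2), built on the crossing ranges viewed as points. A query to it consists of $O(1)$ disjoint simplices, and takes $\tO(\theta)$ time because $n^{1-1/d}=O(\theta)$.

\paragraph{Maintaining a solution.}
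Each nonempty class contributes one range from its list if the list is nonempty, and its own cover otherwise. In the second case every range that contains a point of the class crosses the class. So the optimum of the class is at most $\opt$, and infeasibility is detected correctly. The multiset union of these contributions has size $O(r\cdot r\log n)\cdot\opt=O(n^\delta)\cdot\opt$. A union bound over the phase shows that w.h.p.\ all outputs are correct.

\paragraph{Time analysis.}
An update changes $O(r)$ lists and $O(r^{1-1/d})$ instances of Theorem~\ref{thm-peel}, at a cost of $\tO(r+n/r^{1/d})$. Starting a phase takes $\tO(r(p\theta+n))=\tO(n^2/r)$ time, which is $\tO(n/\sqrt r)$ per update. We recompute the size of the solution after each update, and answer a membership query by asking all classes. With $\eps=\lambda/(2d)$ we obtain the following.

\begin{theorem}\label{thm-semi}
For every semialgebraic family of ranges and every $\delta>0$ there is $\eps>0$ such that an $O(n^\delta)$-approximate set cover or hitting set can be maintained w.h.p.\ with $O(n^{1-\eps})$ amortized update time and $O(n^{2-\eps})$ construction time. Size queries take $O(1)$ time, membership queries take $O(n^\delta)$ time, and reporting takes time linear in the size of the solution.
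\end{theorem}

\section{Second technique: Fingerprinted lines}\label{sec-lower}
The following reduction is unconditional. Points and lines are given by integers of $O(\log n)$ bits.

\begin{theorem}\label{thm-red}
For all $\eps\in(0,1)$ and $K\ge1$ there are $\delta,\gamma,\eta>0$ with the following property. Suppose a data structure maintains an $n^\delta$-approximate cover of a fixed set of points in $\mathbb{R}^2$ by lines, under insertions and deletions of lines, such that
\begin{itemize}
\item construction takes $O(n^K)$ time, and updates and size queries take $O(n^{1-\eps})$ amortized time;
\item either membership queries take $O(n^\delta)$ time, or a solution of size $z$ is reported in $O(n^{1-\eps}+zn^\delta)$ time;
\item for every fixed update sequence during which a cover always exists, it is correct at each step with probability at least $2/3$.
\end{itemize}
Then a bounded-error algorithm decides in $O(2^{(1-\gamma)kb})$ time whether an $\eta$-local instance has a solution.
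\end{theorem}

\subsection{Encoding the assignments}
Define the constants
\[
\kappa=\max\{7,\lceil1/\eps\rceil\},\quad \rho=\lceil7\kappa K\rceil,\quad D=\rho+3,\quad r=2D+\rho+1,\quad \delta=\frac1{14D\kappa\rho}.
\]
Note that $4D\le2r-2\le6D$. Take an $\eta$-local instance and put $\nu=kb$, which we may assume is large. We write $x\lesssim y$ for $x\le2^{O(\eta\nu)}y$, where the hidden constant depends only on $\eps$ and $K$. The numbers $m$, $2^k$, $2^{(b+1)w}$ and any fixed polynomial in $\nu$ are all $\lesssim1$.

We add $O(1)$ dummy variables, which increases $\nu$ by $O(\eta\nu)$, so that
\[
k=g\,\bigl(D\rho+D+\kappa(2r-2)\bigr)
\]
for a multiple $g$ of $\rho$. Put $M=2^{gb}$ and $L=M^{1/\rho}$. Since $k\le2D\rho g$, we have $L\ge2^{\nu/(2D\rho^2)}$. We choose $\eta$ so small that each of the finitely many factors hidden by $\lesssim$ below is less than $L^{1/8}$.

Give each variable its own prime in $[2^b,2^{b+1}]$. There are enough primes, and a sieve finds them in time $\lesssim1$. Split the variables into $D\rho+D$ \emph{short packets} of $g$ variables and $2r-2$ \emph{long packets} of $\kappa g$ variables. The \emph{code} of an assignment to a packet is the least nonnegative integer that is congruent to the value of each variable modulo its prime. A short code takes exactly $M$ values, all $\lesssim M$. A long code takes exactly $M^\kappa$ values, all at most $B:=2^kM^\kappa$.

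An assignment is now a triple $(A,s,\xi)$. Here $A$ is a $D\times\rho$ matrix of short codes, $s$ is a vector of $D$ short codes, and $\xi$ is a vector of $2r-2$ long codes. From now on $A$, $s$ and $\xi$ always denote such arrays. There are $N_0=M^{\kappa(2r-2)}$ choices of $\xi$ and $N=M^DN_0$ choices of $(s,\xi)$, so $2^\nu=M^{D\rho}N$.

Let $c$ be a pattern. We say $(A,s)$ \emph{triggers} $c$ if it agrees with $c$ on all variables of $c$ in short packets. A vector $\beta\in\mathbb{Z}^{2r-2}$ \emph{matches} $c$ if, for every variable of $c$ in a long packet, the corresponding coordinate of $\beta$ is congruent to the prescribed value modulo the prime of that variable. Thus $(A,s,\xi)$ agrees with $c$ exactly when $(A,s)$ triggers $c$ and $\xi$ matches $c$.

\begin{lemma}\label{lem-crt}
For each pattern $c$ one can compute a positive integer $q_c\lesssim1$ and a vector $u_c$ of $D$ positive integers, all $\lesssim1$, with the following properties. Whether $\beta$ matches $c$ depends only on $\beta\bmod q_c$. Whether $(A,s)$ triggers $c$ depends only on $(u_c^{\top}A,\,u_c^{\top}s)$.
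\end{lemma}

\subsection{The point-line instance}
\paragraph{Rows and types.}
For $j\in\{1,\dots,L\}$ let $f_j=(1,j,\dots,j^{\rho-1})^\top$. We regard $Af_j$ as a fingerprint of $A$. Its entries are $\lesssim M^2/L$ and hence less than $M^2$. A \emph{row} is a triple $\omega=(s,j,v)$ with $v\in\{0,\dots,M^2-1\}^D$. There are at most $M^{3D+1}$ rows. We define two kinds of \emph{types}.
\begin{itemize}
\item A \emph{pattern type} is a triple $\tau=(c,W,W')$ such that $W=u_c^\top A$ and $W'=u_c^\top s$ for some $(A,s)$ that triggers $c$. It \emph{meets} the row $(s,j,v)$ if
\[
u_c^\top v=Wf_j\qquad\text{and}\qquad u_c^\top s=W'.
\]
We put $q_\tau=q_c$.
\item A \emph{backup type} is a pair $\tau=(j_0,W')$, where $1\le j_0\le L$ and $W'=\mathbf1^\top s$ for some $s$. It \emph{meets} the row $(s,j,v)$ if $j=j_0$ and $\mathbf1^\top s=W'$. We put $q_\tau=1$. These types only serve to guarantee that a cover exists.
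\end{itemize}
The entries of $W$ and $W'$ are $\lesssim M$, so the number of types is $\lesssim M^{\rho+1}=M^{D-2}$.

We express meeting as orthogonality in $\mathbb{Z}^r$. For a row, put $\phi_\omega=(v,f_j,s,1)$. For the two kinds of types, put
\[
\psi_\tau=(u_c,\,-W,\,M^3u_c,\,-M^3W')\qquad\text{and}\qquad
\psi_\tau=(\mathbf0,\,(-j_0,1,0,\dots,0),\,M^3\mathbf1,\,-M^3W'),
\]
respectively. Then $\langle\psi_\tau,\phi_\omega\rangle=E_1+M^3E_2$, where $E_1$ and $E_2$ are the differences between the two sides of the first and the second meeting condition. Since $|E_1|\lesssim M^2$, the inner product is zero if and only if $\tau$ meets $\omega$.

\paragraph{Points and lines.}
Index the coordinates of $\psi_\tau$ and $\phi_\omega$ from $0$, and form the polynomials
\[
\psi_\tau(z)=\sum_{i=0}^{r-1}\psi_{\tau,i}\,z^i,\qquad \phi_\omega(z)=\sum_{i=0}^{r-1}\phi_{\omega,i}\,z^{r-1-i}.
\]
The coefficient of $z^{r-1}$ in their product is $\langle\psi_\tau,\phi_\omega\rangle$. For $\beta\in\mathbb{Z}^{2r-2}$, let $\beta(z)$ be the polynomial of degree at most $2r-2$ whose coefficient of $z^{r-1}$ is zero and whose other coefficients are the coordinates of $\beta$, in order. Put $Z=M^{\kappa+1}$. The instance in the $XY$-plane consists of the following objects.
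\begin{itemize}
\item The point $P(\omega,\xi)=(\xi(Z),\phi_\omega(Z))$, for every row $\omega$ and every $\xi$.
\item The horizontal line $Y=\phi_\omega(Z)$, for every row $\omega$.
\item The line $\ell(\tau,\beta)$ with equation $X=\beta(Z)+q_\tau\psi_\tau(Z)\,Y$, for every type $\tau$ and every $\beta\in\{-M^7,\dots,B+M^7\}^{2r-2}$. If $\tau=(c,W,W')$, we use only those $\beta$ that match $c$.
\end{itemize}
If several pairs $(\tau,\beta)$ define the same line, we keep one copy and label it with any of these pairs.

\begin{lemma}\label{lem-inc}
The points $P(\omega,\xi)$ are distinct, and each horizontal line contains exactly the points of its own row. If $P(\omega,\xi)\in\ell(\tau,\beta)$, then $\tau$ meets $\omega$ and $\xi\equiv\beta\pmod{q_\tau}$. Conversely, suppose $\tau$ meets $\omega$, and either $\tau$ is a backup type or $\xi$ matches the pattern of $\tau$. Then $P(\omega,\xi)$ lies on some line $\ell(\tau,\beta)$ of the instance.
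\end{lemma}

In particular, the backup lines cover all points. Each type has $\lesssim N_0$ lines, and $N_0\ge M^{4D\kappa}$ exceeds the number of rows. So the number of lines is $\lesssim M^{D-2}N_0=N/M^2$. The size $n$ of the instance satisfies
\begin{equation}\label{eq-n}
n\lesssim M^{3D+1}N_0=M^{2D+1}N,\qquad n\le M^{7D\kappa},\qquad n^\delta\le\sqrt L .
\end{equation}
All coordinates and coefficients have $O(\log M)=O(\log n)$ bits.

\subsection{Searching with the data structure}
We build the data structure on this instance and consider each matrix $A$ in turn. The $M^DL$ rows $(s,j,Af_j)$ are called \emph{open}. We delete their horizontal lines, decide whether $A$ extends to a solution, and reinsert the lines.

A pattern type $(c,W,W')$ is \emph{consistent} if $W=u_c^\top A$. All other types are \emph{stray}. A stray pattern type is \emph{active at $j$} if $Wf_j=u_c^\top Af_j$, and a backup type is \emph{active at $j_0$} only.

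\begin{lemma}\label{lem-key}
Let $\omega=(s,j,Af_j)$ be an open row.
\begin{enumerate}
\item[(a)] The point $P(\omega,\xi)$ lies on a line $\ell(\tau,\beta)$ with $\tau$ consistent if and only if $(A,s,\xi)$ is not a solution.
\item[(b)] A stray type is active at no more than $\rho$ indices. It meets $\omega$ only if it is active at $j$ and $s$ belongs to a list of at most $M^{D-1}$ vectors that depends only on the type.
\end{enumerate}
\end{lemma}

\paragraph{The procedure.}
Let $T$ be the number of rows plus the number of pairs $(\tau,\beta)$ with $\tau$ consistent and $\beta\in\{-M^7,\dots,B+M^7\}^{2r-2}$. A consistent type is determined by $c$ and $W'$, so $T\lesssim MN_0$.
\begin{enumerate}
\item Ask for the size of the cover. If it exceeds $n^\delta T$, answer that $A$ extends to a solution.
\item Otherwise obtain the lines of the cover, by a reporting query or by one membership query per line of the instance.
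\item Choose an index $j$ for which the fewest lines of the cover are labeled with a stray type active at $j$.
\item For each such line and each $s$ in the list of its type, intersect the line with the horizontal line of the row $(s,j,Af_j)$. If the intersection is a point $P(\omega,\xi)$ of the instance, test whether $(A,s,\xi)$ is a solution. Answer that $A$ extends if and only if some test succeeds.
\end{enumerate}

\paragraph{Correctness.}
Assume the data structure is correct at this step. Suppose first that $A$ does not extend. By Lemma~\ref{lem-key}(a), the consistent lines cover the open rows. The horizontal lines cover the other rows, so $\opt\le T$. Hence the procedure does not stop in Step~1, and no test in Step~4 succeeds.

Suppose now that $(A,s,\xi)$ is a solution and the procedure reaches Step~4 with index $j$. Some line of the cover contains $P(\omega,\xi)$, where $\omega=(s,j,Af_j)$. This line is not horizontal, because $\omega$ is open. By Lemma~\ref{lem-key}(a) its label has a stray type, and by Lemma~\ref{lem-inc} this type meets $\omega$. By Lemma~\ref{lem-key}(b), Step~4 tests $(A,s,\xi)$.

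\paragraph{Time analysis.}
We bound the time spent on one matrix $A$. Since $N^\eps\ge M^{4D}$, inequality~\eqref{eq-n} gives $n^{1-\eps}\lesssim M^{1-2D}N$. So the $2M^DL$ updates and the size query cost $\lesssim M^{2-D}N\le N/M$.

In Step~2, the membership queries cost $\lesssim n^\delta N/M^2$, and a reporting query costs $O(n^{1-\eps}+n^{2\delta}T)$. Both bounds are $\lesssim N/M$. In Step~3 we find the active indices of all types in time $\lesssim M^{D-2}L$, and then scan the cover. This is also $\lesssim N/M$.

By Lemma~\ref{lem-key}(b) and averaging, at most $\rho n^\delta T/L$ lines are examined in Step~4. The number of tests is therefore at most
\[
\frac{\rho\,n^\delta T}{L}\cdot M^{D-1}\;\lesssim\;\frac{n^\delta M^DN_0}{L}\;\le\;\frac N{\sqrt L}.
\]
Each test reads $\xi$ from base-$Z$ digits and scans the patterns, in time $\lesssim1$. Summing over the $M^{D\rho}$ matrices gives time $\lesssim2^\nu/\sqrt L$.

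It remains to count the preparation. We generate the types and their lists by enumerating all triples $(c,A,s)$, in time $\lesssim M^{D\rho+D}=2^\nu/N_0$. Writing down the instance and constructing the data structure take time $\lesssim n^K\le M^{7D\kappa K}\le M^{D\rho}=2^\nu/N$.

The update sequence is fixed in advance. We run $O(\nu)$ independent copies of the data structure and take the majority answer for each $A$, so that all answers are correct with probability at least $2/3$. The total time is $\lesssim2^\nu/\sqrt L\le2^{(1-1/(4D\rho^2))\nu}$. For small enough $\eta$ this proves Theorem~\ref{thm-red} with $\gamma=1/(5D\rho^2)$, even after accounting for the dummy variables.

\subsection{Putting everything together}
The reduction knows all points and lines in advance, and their coordinates are polynomially bounded integers. So each line can be replaced by a segment or a thin triangle that contains the same input points. Also, a point $(X,Y)$ lies on the line $aX+a'Y+a''=0$ if and only if $(aX+a'Y+a'')^2\le0$. This inequality defines a halfspace in the coordinates $(X,Y,X^2,XY,Y^2)$.

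For hitting set, shear the plane so that no line is vertical, and apply point-line duality. This gives an equivalent instance with fixed lines and dynamic points, to which the same replacements apply. Theorem~\ref{thm-red} and Lemma~\ref{lem-cnf} now give our lower bound.

\begin{corollary}\label{cor-lower}
Assume CNF-SETH, and consider fully dynamic set cover or hitting set for lines, segments or triangles in $\mathbb{R}^2$, or for halfspaces in $\mathbb{R}^5$. For all $\eps\in(0,1)$ and $K\ge1$ there is $\delta>0$ such that no $n^\delta$-approximate data structure has $O(n^K)$ construction time, $O(n^{1-\eps})$ amortized update time, and the query times of Theorem~\ref{thm-red}.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AW} S. Aaronson and A. Wigderson. Algebrization: a new barrier in complexity theory. \emph{ACM Trans. Comput. Theory} 1(1), 2009.
\bibitem{AAGPS} A. Abboud, R. Addanki, F. Grandoni, D. Panigrahi and B. Saha. Dynamic set cover: improved algorithms and lower bounds. STOC 2019.
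\bibitem{ARW} A. Abboud, A. Rubinstein and R. Williams. Distributed PCP theorems for hardness of approximation in P. FOCS 2017.
\bibitem{ACSXX} P. K. Agarwal, H.-C. Chang, S. Suri, A. Xiao and J. Xue. Dynamic geometric set cover and hitting set. SoCG 2020; \emph{ACM Trans. Algorithms} 18(4), 2022.
\bibitem{AVW} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
\bibitem{CH} T. M. Chan and Q. He. More dynamic data structures for geometric set cover with sublinear update time. SoCG 2021.
\bibitem{CHSX} T. M. Chan, Q. He, S. Suri and J. Xue. Dynamic geometric set cover, revisited. SODA 2022.
\bibitem{CZ} T. M. Chan and D. W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. SODA 2022.
\bibitem{Chen} L. Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. CCC 2018.
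\bibitem{DI} J. Dallant and J. Iacono. Conditional lower bounds for dynamic geometric measure problems. ESA 2022.
\bibitem{DIMV} E. D. Demaine, P. Indyk, S. Mahabadi and A. Vakilian. On streaming and communication complexity of the set cover problem. DISC 2014.
\bibitem{Fis} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.
\bibitem{GKKP} A. Gupta, R. Krishnaswamy, A. Kumar and D. Panigrahi. Online and dynamic algorithms for set cover. STOC 2017.
\bibitem{HIMV} S. Har-Peled, P. Indyk, S. Mahabadi and A. Vakilian. Towards tight bounds for the streaming set cover problem. PODS 2016.
\bibitem{IMRVY} P. Indyk, S. Mahabadi, R. Rubinfeld, A. Vakilian and A. Yodpinyanee. Set cover in sub-linear time. SODA 2018.
\bibitem{JX} C. Jin and Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. STOC 2022.
\bibitem{KLRSW} A. Khan, A. Lonkar, S. Rahul, A. Subramanian and A. Wiese. Online and dynamic algorithms for geometric set cover and hitting set. SoCG 2023.
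\bibitem{Mat} J. Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8:315--334, 1992.
\bibitem{SH} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem{Sch} R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. \emph{J. Algorithms} 54(1):40--44, 2005.
\end{thebibliography}

\appendix
\section{Missing proofs}\label{appx}

\subsection{Proof of Lemma~\ref{lem-cnf}}
Take a formula with $\nu$ variables and $\nu^c$ clauses, and put $w=\lceil\nu^{1/4}\rceil$. We apply Schuler's width reduction~\cite{Sch}. While some clause has more than $w$ literals, branch into two cases: replace the clause by its first $w$ literals, or set these literals to false and simplify. The formula is satisfiable if and only if some leaf is. A path to a leaf takes the first branch at most $\nu^c$ times and the second at most $\nu/w$ times. So there are at most $(\nu^c+\nu+1)^{\nu/w}=2^{o(\nu)}$ leaves.

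At a leaf, group the $\nu$ variables into $k$ blocks of $b=\lceil\sqrt\nu\rceil$ bits, padding the last block. Each clause involves at most $w=o(k)$ blocks, and we list its at most $2^{bw}=2^{o(\nu)}$ falsifying assignments to these blocks as patterns. For large $\nu$ the instance is $\eta$-local and $kb=\nu+o(\nu)$. Solving every leaf $O(\nu)$ times and taking majorities decides the formula in $2^{(1-\gamma)\nu+o(\nu)}$ time. Since $\gamma$ does not depend on $c$, CNF-SETH fails.

For hypergraphs, take $k$ variables with $b=\lceil\log_2V\rceil$. Forbid every value that is not a vertex. For every set of $h$ variables, forbid every tuple of values that does not form an edge. The solutions are the ordered $k$-cliques. Here $w=h$ and $m\le k2^b+k^h2^{bh}$, so the instance is $\eta$-local when $k\ge2h/\eta$ and $V$ is large.

\subsection{Proof of Lemma~\ref{lem-inv}}
Since $\pi_i$ divides $\pi_{i-1}$, level $i$ is rebuilt whenever level $i-1$ is. Between two rebuilds of level $i$, the sets $S_i$ and $\cR_i$ therefore change only by the inserted or deleted objects themselves. At most $\pi_i-1$ updates have occurred since the last rebuild, and $\pi_i-1$ is less than both $\theta_i$ and $\theta_i/\Lambda$.

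Each point of $S_i$ was classified at that rebuild or later. A settled point then lay in at least $2\theta_i$ ranges of $\cR_i$, and at level $0$ its list had $2\theta_0$ entries. Any other point lay in fewer than $2\theta_i$ ranges of $\cR_i$. Each update changes these counts by at most one, which proves (a) and (b).

A range of $\cR_i\setminus\cR_{i+1}$ was present at the last rebuild and had degree less than $\Delta$. Since then it has gained fewer than $\theta_i$ neighbors. At that rebuild $G_i$ had at most $2\theta_ip$ edges, so $\cR_{i+1}$ had at most $2\theta_ip/\Delta=2t\theta_i/\Lambda$ ranges. Fewer than $\theta_i/\Lambda$ ranges have been added since. This proves (c).

\subsection{Proof of Lemma~\ref{lem-halve}}
Consider one round, and condition on the current set $Q$. The sample can be covered by $t$ ranges, so each greedy step covers at least a $1/t$ fraction of the sample points that remain. The chosen ranges thus cover at least a $1-1/e$ fraction of the sample.

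There are at most $(n+1)^t$ collections of at most $t$ ranges. By Hoeffding's inequality and a union bound, for each of them the covered fractions of the sample and of $Q$ differ by at most $1/10$, except with probability $2(n+1)^tn^{-ct/50}$. So w.h.p.\ every round removes at least half of $Q$, and $\lfloor\log_2p\rfloor+1$ rounds empty it.

\subsection{Proof of Lemma~\ref{lem-crt}}
Let $q_c$ be the product of the primes of the variables of $c$ that lie in long packets. The first property is immediate.

View $(A,s)$ as a $D\times(\rho+1)$ matrix $H$. Let $u_{c,i}$ be the product of the primes of those variables of $c$ that are stored in entries $H_{i',l}$ with $i'\ne i$. Suppose a variable of $c$ has prime $p$ and value $x$, and is stored in $H_{i,l}$. Then $p$ divides $u_{c,i'}$ for all $i'\ne i$, and $p$ does not divide $u_{c,i}$. Hence the $l$-th entry of $u_c^\top H$ is congruent to $u_{c,i}\,x$ modulo $p$. As $0\le x<p$, this determines $x$. Each product has at most $w$ factors, so it is at most $2^{(b+1)w}\lesssim1$.

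\subsection{Proof of Lemma~\ref{lem-inc}}
The entries of $\phi_\omega$ are at most $M^2$, and those of $\psi_\tau$ are $\lesssim M^4$ in absolute value. So the coefficients of $F(z)=q_\tau\psi_\tau(z)\phi_\omega(z)$ are $\lesssim M^6$, and hence at most $M^7$, in absolute value. Since $\kappa\ge7$, all coefficients of $\phi_\omega(z)$, $\xi(z)$ and $\beta(z)+F(z)$ are less than $Z/2$ in absolute value. Evaluation at $Z$ is injective on integer polynomials with such coefficients. This proves the first statement. It also shows that $P(\omega,\xi)\in\ell(\tau,\beta)$ if and only if
\[
\xi(z)=\beta(z)+F(z).
\]
If this identity holds, the coefficient of $z^{r-1}$ gives $\langle\psi_\tau,\phi_\omega\rangle=0$, so $\tau$ meets $\omega$. The other coefficients give $\xi\equiv\beta\pmod{q_\tau}$.

Conversely, if $\tau$ meets $\omega$, then the coefficient of $z^{r-1}$ in $\xi(z)-F(z)$ is zero. This polynomial is therefore $\beta(z)$ for some $\beta\in\{-M^7,\dots,B+M^7\}^{2r-2}$ with $\beta\equiv\xi\pmod{q_\tau}$. By Lemma~\ref{lem-crt}, $\beta$ matches the pattern of $\tau$ whenever $\xi$ does.

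\subsection{Proof of Lemma~\ref{lem-key}}
(a) Suppose $(A,s,\xi)$ agrees with a pattern $c$. Then $\tau=(c,u_c^\top A,u_c^\top s)$ is a consistent type, and it meets $\omega$ because $u_c^\top(Af_j)=(u_c^\top A)f_j$. Since $\xi$ matches $c$, Lemma~\ref{lem-inc} gives a line of type $\tau$ through $P(\omega,\xi)$.

Conversely, let $P(\omega,\xi)\in\ell(\tau,\beta)$, where $\tau=(c,W,W')$ is consistent. Then $W=u_c^\top A$. By Lemma~\ref{lem-inc}, $W'=u_c^\top s$ and $\xi\equiv\beta\pmod{q_c}$. By the definition of a type, $(W,W')$ arises from some pair that triggers $c$. Lemma~\ref{lem-crt} now shows that $(A,s)$ triggers $c$ and that $\xi$ matches $c$. So $(A,s,\xi)$ is not a solution.

(b) For a stray pattern type, $(W-u_c^\top A)f_j$ is a nonzero polynomial in $j$ of degree less than $\rho$, so it has fewer than $\rho$ roots. A backup type is active at one index. In both cases, the first meeting condition for $\omega$ says that the type is active at $j$. The second condition is a linear equation in $s$ with positive coefficients. The first $D-1$ coordinates of $s$ take $M$ values each and determine the last, so the equation has at most $M^{D-1}$ solutions.

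\end{document}
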